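\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\bangle}[1]{\langle #1 \rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}

\title[A short proof of the sharp degree bounds]{A short proof of the sharp degree bounds for fake weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove B\"auerle's sharp bounds on the anticanonical degree of fake weighted projective spaces, with all cases of equality, by merging the two smallest terms of a sum of unit fractions.
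\end{abstract}

\maketitle

\section{Introduction}

A \emph{fake weighted projective space} is a $\QQ$-factorial projective toric variety $X$ over~$\CC$ of Picard number one. Its anticanonical divisor $-\KK_X$ is ample. The \emph{degree} of $X$ is $(-\KK_X)^d$, where $d = \dim X$, and its \emph{Gorenstein index} is the least integer $\iota \ge 1$ for which $\iota \KK_X$ is Cartier.

Nill~\cite[Thm.~A$'$]{Ni} found the largest degree in each dimension for $\iota = 1$, and B\"auerle~\cite{Bae22} did so for every $\iota$. Averkov, Kr\"umpelmann and Nill~\cite{AKN} treat canonical singularities, and Zou~\cite{Zo} treats $1/\iota$-log canonical toric Fano varieties. To state B\"auerle's theorem, put
\[
t_{\iota,1} := \iota, \qquad s_{\iota,k} := t_{\iota,k}+1, \qquad t_{\iota,k+1} := t_{\iota,k}\, s_{\iota,k},
\]
and, for $d \ge 2$,
\[
Q_{\iota,d} \ := \ \left( \frac{2t_{\iota,d}}{s_{\iota,1}}, \dots, \frac{2t_{\iota,d}}{s_{\iota,d-1}}, 1, 1 \right).
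\]

\begin{introthm}[B\"auerle]\label{thm:main}
Let $X$ be a fake weighted projective space of dimension~$d$ and Gorenstein index~$\iota$. Then $(-\KK_X)^d$ is at most the number given below, with equality precisely when $X$ is isomorphic to a space listed under that number.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
(\iota,d) & d = 1 & (1,2) & (1,3) & \text{all other pairs} \\ \hline
\text{bound} & 2 & 9 & 72 & 2t_{\iota,d}^2/\iota^{d+1} \\ \hline
\text{equality} & \PP^1 & \PP^2 & \PP(3,1,1,1),\ \PP(6,4,1,1) & \PP(Q_{\iota,d})
\end{array}
\]
For $d \ge 2$ the listed spaces have Gorenstein index $\iota$, so the bounds are sharp.
\end{introthm}

For $d = 2$ the last column reads $2(\iota+1)^2/\iota$ and $\PP(2\iota,1,1)$.

The difficulty lies in bounding $a_1 \cdots a_d$ for positive integers $a_1 \le \dots \le a_{d+1}$ whose reciprocals add up to $1/\iota$. The proofs in \cite{Ni,AKN,Bae22,Bae23,Zo} adapt a method of Izhboldin and Kurliandchik~\cite{IK}. They pass to a minimization problem on a compact set, narrow the minimizers down to a list by perturbation arguments, and compare the members of that list by growth estimates for the numbers $t_{\iota,k}$; see for instance \cite[Lemmas~4.4--4.6]{Bae22}.

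The proof given here needs none of these three steps. We merge the two smallest fractions and consider the $d$-tuple
\[
\left( \frac{1}{a_1}, \ \dots, \ \frac{1}{a_{d-1}}, \ \frac{1}{a_d} + \frac{1}{a_{d+1}} \right).
\]
Its last entry need be neither a unit fraction nor the smallest entry. Nevertheless, unless $(\iota,d) = (1,2)$, the tuple satisfies the same product-sum inequalities as a tuple of unit fractions, in every order. It then remains to bound the product of \emph{all} its entries, which takes one summation by parts. The additional maximizer $\PP(3,1,1,1)$ comes from a reordering of the unique extremal tuple. This reduction, Lemma~\ref{lem:merge}, is the one ingredient that is new as far as we know. The bound on the full product, Lemma~\ref{lem:product}, is known; we prove it and name its sources below. Only textbook toric geometry is used without proof.

Section~\ref{sec:toric} lists the toric facts we need, and Section~\ref{sec:uf} expresses the degree through unit fractions. The bound on $a_1 \cdots a_d$ is established in Section~\ref{sec:bound}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

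\section{Fake weighted projective spaces and simplices}\label{sec:toric}

This section sets up the toric dictionary, following \cite{CLS,Fu}. Let $N$ and $M$ be dual lattices of rank $d$. Consider a simplex $P = \conv(v_1,\dots,v_{d+1}) \subseteq N_\RR$ with primitive vertices $v_i \in N$ and with the origin in its interior. Write $X(P)$ for the toric variety of its face fan. The dual simplex $P^* \subseteq M_\RR$ has the vertices $u_1,\dots,u_{d+1}$ determined by
\[
\bangle{u_i,v_j} \ = \ -1 \qquad \text{for all } j \ne i.
\]
We use the following facts, where $\Vol$ is the volume that gives a unimodular simplex the value one.

\begin{enumerate}
\item[(T1)] The $d$-dimensional fake weighted projective spaces are, up to isomorphism, the varieties $X(P)$; see \cite[Sect.~5.1]{CLS} for their presentation as quotients of $\CC^{d+1} \setminus \{0\}$.
\item[(T2)] The divisor $k\KK_{X(P)}$ is Cartier if and only if $k u_i \in M$ for all $i$; see \cite[Thm.~4.2.8]{CLS}.
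\item[(T3)] The degree of $X(P)$ is $\Vol(P^*)$; see \cite[Thm.~13.4.3]{CLS}.
\item[(T4)] Let $q_1,\dots,q_d$ be positive integers with greatest common divisor one. If $v_1,\dots,v_d$ is a basis of $N$ and $v_{d+1} = -q_1v_1 - \dots - q_dv_d$, then $X(P) \cong \PP(q_1,\dots,q_d,1)$; see \cite[p.~35]{Fu}.
\end{enumerate}

\section{Unit fractions and the degree}\label{sec:uf}

The passage from simplices to unit fractions goes back to Batyrev~\cite[Sect.~5.4]{Bat}. Proposition~\ref{prop:degree} is a variant of \cite[Props.~3.2 and~3.3]{Bae22} that follows from a single change of coordinates; compare also \cite[Sect.~4]{Ni}.

\begin{definition}
As in \cite{Bae22}, a \emph{uf-partition of $\iota$} is a tuple of positive integers whose reciprocals add up to $1/\iota$.
\end{definition}

\begin{proposition}\label{prop:degree}
Let $X = X(P)$ have Gorenstein index $\iota$. Let $\beta_i > 0$ be the barycentric coordinates of the origin, so that $\sum \beta_i v_i = 0$ and $\sum \beta_i = 1$. Set
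\[
a_i \ := \ \iota/\beta_i, \qquad \delta \ := \ |\det(v_1,\dots,v_d)| \ \in \ \ZZ_{\ge 1}.
\]
\begin{enumerate}
\item[(i)] The tuple $A(P) := (a_1,\dots,a_{d+1})$ is a uf-partition of $\iota$.
\item[(ii)] The degree of $X$ is $a_1 \cdots a_d / (\delta\, \iota^d)$.
\item[(iii)] If $\delta = 1$, then $X \cong \PP(a_{d+1}/a_1, \dots, a_{d+1}/a_d, 1)$, and $\iota$ is the least common denominator of $1/\beta_1,\dots,1/\beta_{d+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Applying $u_i$ to $\sum \beta_j v_j = 0$ gives $\beta_i \bangle{u_i,v_i} = 1-\beta_i$, that is,
\begin{equation}\label{eq:uv}
\bangle{u_i,v_i} + 1 \ = \ 1/\beta_i.
\end{equation}
By (T2), the number $a_i = \bangle{\iota u_i,v_i} + \iota$ is an integer. Since $\sum \beta_i = 1$, this proves~(i).

The affine map $M_\RR \to \RR^d$ sending $u$ to $(\bangle{u,v_j}+1)_{j=1}^d$ multiplies volumes by $\delta$. It takes $u_{d+1}$ to $0$ and, for $i \le d$, it takes $u_i$ to $e_i/\beta_i$. Hence $\delta \Vol(P^*) = 1/(\beta_1 \cdots \beta_d)$, and (ii) follows from (T3).

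If $\delta = 1$, then $v_1,\dots,v_d$ is a basis of $N$. In this basis the primitive vector $-v_{d+1}$ has the coordinates $\beta_i/\beta_{d+1} = a_{d+1}/a_i$, so (T4) identifies $X$. Moreover, $ku_i$ lies in~$M$ exactly when it is integral on all $v_j$. By \eqref{eq:uv} this means $k/\beta_i \in \ZZ$, and (T2) completes the proof of~(iii).
\end{proof}

\section{The sharp bound for uf-partitions}\label{sec:bound}

Here we reprove the arithmetic statement behind Theorem~\ref{thm:main}, which is \cite[Prop.~4.2]{Bae22} and, for $\iota = 1$, \cite[Thm.~5.1(3)]{Ni}. Fix $\iota \ge 1$ and $d \ge 2$, and abbreviate $s_k = s_{\iota,k}$ and $t_k = t_{\iota,k}$. The recursion gives $1/s_k = 1/t_k - 1/t_{k+1}$ and $t_{k+1} = \iota s_1 \cdots s_k$. Therefore
\begin{equation}\label{eq:syl}
1 - \iota \left( \frac{1}{s_1} + \dots + \frac{1}{s_k} \right) \ = \ \frac{\iota}{t_{k+1}} \ = \ \frac{1}{s_1 \cdots s_k}.
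\end{equation}
In particular, $(s_1,\dots,s_{d-1},t_d)$ is a uf-partition of $\iota$ with product $t_d^2/\iota$.

\begin{proposition}\label{prop:bound}
Suppose $(\iota,d) \ne (1,2)$, and let $A = (a_1,\dots,a_{d+1})$ be a uf-partition of $\iota$ with $a_1 \le \dots \le a_{d+1}$. Then
\[
a_1 \cdots a_d \ \le \ 2t_d^2/\iota.
\]
The partitions attaining this bound are $(s_1,\dots,s_{d-1},2t_d,2t_d)$ and, in addition, $(6,6,6)$ for $(\iota,d) = (2,2)$ and $(2,6,6,6)$ for $(\iota,d) = (1,3)$.
\end{proposition}

The proof rests on two lemmas about the product-sum inequalities of~\cite{IK}. We impose these for all subsets, so that the order of the entries plays no role.

\begin{definition}
A tuple $x \in \RR_{>0}^d$ is \emph{admissible} if $x_1 + \dots + x_d = 1/\iota$ and
\begin{equation}\label{eq:ps}
\prod_{i \in I} x_i \ \le \ \iota \sum_{j \notin I} x_j \qquad \text{for all } \ \emptyset \ne I \subsetneq \{1,\dots,d\}.
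\end{equation}
\end{definition}

\begin{lemma}\label{lem:merge}
For $A$ as in Proposition~\ref{prop:bound}, the following tuple is admissible:
\[
x \ := \ \left( \frac{1}{a_1}, \ \dots, \ \frac{1}{a_{d-1}}, \ \frac{1}{a_d} + \frac{1}{a_{d+1}} \right).
\]
\end{lemma}

\begin{proof}
The entries add up to $1/\iota$. If $d \notin I$, then the right side of \eqref{eq:ps} equals $1 - \iota \sum_{i \in I} 1/a_i$. This is positive and an integer multiple of $\prod_{i \in I} 1/a_i$, so \eqref{eq:ps} holds.

Now let $d \in I$ and $m := |I|$. For $j < d$ we have $2 \le a_j \le a_d$, and thus $x_d/2 \le x_j \le 1/2$. Consequently
\[
\prod_{i \in I} x_i \ \le \ \frac{x_d}{2^{m-1}}, \qquad\qquad \iota \sum_{j \notin I} x_j \ \ge \ \iota\,(d-m)\,\frac{x_d}{2}.
\]
So it suffices that the positive integer $\iota\,(d-m)\,2^{m-1}$ is at least two. It equals one only for $\iota = m = 1$ and $d = 2$, which is excluded.
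\end{proof}

The next lemma is due to Izhboldin and Kurliandchik~\cite{IK} for $\iota = 1$; for general~$\iota$ see \cite[Sect.~3]{Bae23} and \cite[Sect.~3]{Zo}. Playing partial sums against partial products is the idea of Soundararajan's note~\cite{So}, and doing so by summation by parts and the inequality of the means is a folklore argument from the olympiad literature. Liu~\cite[Sects.~2.4 and~3]{Li} obtains a related product bound by majorization, and applies it with the sum of the two smallest barycentric coordinates as a small parameter.

\begin{lemma}\label{lem:product}
Every admissible tuple satisfies $x_1 \cdots x_d \ge \iota/t_d^2$. Equality holds only for the permutations of $y := (1/s_1,\dots,1/s_{d-1},1/t_d)$.
\end{lemma}

\begin{proof}
Reorder $x$ so that $x_1 \ge \dots \ge x_d$. Put $D_i := \sum_{j \le i} (y_j - x_j)$ and note that $D_d = 0$. Let $k$ be the first index with $D_k < 0$, or $k := d$ if there is none. Then $D_1,\dots,D_{k-1} \ge 0 \ge D_k$, and summation by parts gives
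\[
\sum_{i=1}^k \left( \frac{y_i}{x_i} - 1 \right) \ = \ \frac{D_k}{x_k} + \sum_{i=1}^{k-1} D_i \left( \frac{1}{x_i} - \frac{1}{x_{i+1}} \right) \ \le \ 0.
\]
The numbers $y_1/x_1,\dots,y_k/x_k$ thus have arithmetic mean at most one. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
y_1 \cdots y_k \ \le \ x_1 \cdots x_k,
\end{equation}
with equality only if $x_i = y_i$ for all $i \le k$. If $k < d$, then \eqref{eq:ps}, the inequality $D_k < 0$ and \eqref{eq:syl} yield
\[
x_1 \cdots x_k \ \le \ 1 - \iota \sum_{i=1}^k x_i \ < \ 1 - \iota \sum_{i=1}^k y_i \ = \ y_1 \cdots y_k,
\]
contrary to \eqref{eq:amgm}. Hence $k = d$, and \eqref{eq:amgm} with its equality case is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Take $x$ from Lemma~\ref{lem:merge}. Since $x_d \le 2/a_d$, Lemma~\ref{lem:product} gives
\[
a_1 \cdots a_d \ \le \ \frac{2}{x_1 \cdots x_d} \ \le \ \frac{2t_d^2}{\iota}.
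\]
The listed partitions attain this value. Conversely, equality forces $a_d = a_{d+1}$ and makes $(a_1,\dots,a_{d-1},a_d/2)$ a permutation of $(s_1,\dots,s_{d-1},t_d)$. If $a_d/2 = t_d$, then $A = (s_1,\dots,s_{d-1},2t_d,2t_d)$.

Otherwise $a_d/2 = s_j \ne t_d$ for some $j < d$, and $t_d$ occurs among $a_1,\dots,a_{d-1}$. Then $t_d \le a_d = 2s_j$. As $s_j$ is a proper divisor of $t_d$, we obtain
\[
2 \ = \ \frac{t_d}{s_j} \ = \ \iota \prod_{i < d,\ i \ne j} s_i.
\]
Either $\iota = 2$ and the product is empty, or $\iota = 1$ and it has the single factor $s_1 = 2$. In the first case $(d,j) = (2,1)$ and $A = (6,6,6)$. In the second, $(d,j) = (3,2)$ and $A = (2,6,6,6)$.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

It remains to combine Propositions~\ref{prop:degree} and~\ref{prop:bound}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $X = X(P)$. For $d = 1$ we have $P = [-1,1]$, so $X = \PP^1$ and the degree is $2$. Let $d \ge 2$, and number the vertices so that $A = A(P)$ is nondecreasing.

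\medskip
\noindent\emph{The bound.}
By Proposition~\ref{prop:degree},
\[
(-\KK_X)^d \ = \ \frac{a_1 \cdots a_d}{\delta\,\iota^d} \ \le \ \frac{a_1 \cdots a_d}{\iota^d}.
\]
If $(\iota,d) = (1,2)$, then $A$ is $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, and the right side is $9$, $8$ or~$6$. In all other cases it is at most $2t_d^2/\iota^{d+1}$ by Proposition~\ref{prop:bound}. For $(\iota,d) = (1,3)$ this value is $72$.

\medskip
\noindent\emph{Equality.}
If $X$ attains the bound, then $\delta = 1$, and $A$ is $(3,3,3)$ or one of the partitions listed in Proposition~\ref{prop:bound}. Proposition~\ref{prop:degree}(iii) now determines $X$. The partition $(s_1,\dots,s_{d-1},2t_d,2t_d)$ gives $\PP(Q_{\iota,d})$, which is $\PP(6,4,1,1)$ for $(\iota,d) = (1,3)$. The partitions $(3,3,3)$ and $(2,6,6,6)$ give $\PP^2$ and $\PP(3,1,1,1)$. The partition $(6,6,6)$ of $\iota = 2$ does not occur, because it would give $\PP^2$, whose Gorenstein index is one.

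\medskip
\noindent\emph{Sharpness.}
Realize each listed space $\PP(q_1,\dots,q_{d+1})$, where $q_d = q_{d+1} = 1$, as in~(T4). Then $\delta = 1$ and $\beta_i = q_i/(q_1 + \dots + q_{d+1})$. By \eqref{eq:syl}, the entries of $Q_{\iota,d}$ add up to $2t_d/\iota$. So for $\PP(Q_{\iota,d})$ the numbers $1/\beta_i$ are
\[
\frac{s_1}{\iota}, \ \dots, \ \frac{s_{d-1}}{\iota}, \ \frac{2t_d}{\iota}, \ \frac{2t_d}{\iota}.
\]
Their least common denominator is $\iota$, since $s_1 = \iota+1$. By Proposition~\ref{prop:degree}, the space $\PP(Q_{\iota,d})$ has Gorenstein index $\iota$ and degree $2t_d\, s_1 \cdots s_{d-1}/\iota^d = 2t_d^2/\iota^{d+1}$. For $\PP^2$ and $\PP(3,1,1,1)$ the numbers $1/\beta_i$ are $3,3,3$ and $2,6,6,6$. Both spaces thus have Gorenstein index one, and their degrees are $9$ and $72$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKN}
G.~Averkov, J.~Kr\"umpelmann and B.~Nill,
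\emph{Largest integral simplices with one interior integral point: solution of Hensley's conjecture and related results},
Adv. Math. \textbf{274} (2015), 118--166.

\bibitem{Bat}
V.~V.~Batyrev,
\emph{Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties},
J. Algebraic Geom. \textbf{3} (1994), 493--535.

\bibitem{Bae22}
A.~B\"auerle,
\emph{Sharp degree bounds for fake weighted projective spaces},
arXiv:2207.01709 (2022).

\bibitem{Bae23}
A.~B\"auerle,
\emph{Sharp volume and multiplicity bounds for Fano simplices},
arXiv:2308.12719 (2023).

\bibitem{CLS}
D.~A.~Cox, J.~B.~Little and H.~K.~Schenck,
\emph{Toric varieties},
Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem{Fu}
W.~Fulton,
\emph{Introduction to toric varieties},
Annals of Mathematics Studies 131, Princeton University Press, 1993.

\bibitem{IK}
O.~Izhboldin and L.~Kurliandchik,
\emph{Unit fractions},
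Amer. Math. Soc. Transl. Ser.~2 \textbf{166} (1995), 193--200.

\bibitem{Li}
H.~Liu,
\emph{On Fano indices of weighted projective spaces},
arXiv:2608.03434 (2026).

\bibitem{Ni}
B.~Nill,
\emph{Volume and lattice points of reflexive simplices},
Discrete Comput. Geom. \textbf{37} (2007), 301--320.

\bibitem{So}
K.~Soundararajan,
\emph{Approximating $1$ from below using $n$ Egyptian fractions},
arXiv:math/0502247 (2005).

\bibitem{Zo}
Y.~Zou,
\emph{Optimal upper bounds for anti-canonical volumes of singular toric Fano varieties},
arXiv:2407.19870 (2024).

\end{thebibliography}

\end{document}
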